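# Simultaneous Programming of All Localized States in Topolectrical Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Programmable topolectrical circuits can place one Anderson-localized state at a chosen site, using a generative network with about 94% accuracy on a 100-site lattice. Here we prove that all sites can be programmed at once. Take any graph of maximum degree $d$, any hoppings of modulus at most one, and a small leakage $\varepsilon$. Assign to each site an arbitrary energy window of width $O(d\ln d/\sqrt\varepsilon)$. We construct a potential for which every site hosts an exact eigenstate with energy in its window, on-site weight at least $1-\varepsilon$, and uniformly exponential tails. The width is independent of the lattice size and optimal up to a factor of order $\ln d$. For fixed $d$, the construction takes polynomial time. At the disorder strength of the existing circuit, we obtain 15 simultaneously programmed states on its 100 sites, and a positive density of programmed states on arbitrarily large honeycomb lattices. All results are analytical.

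## Main

A programmable simulator is useful to the extent that a desired behavior can be translated into its control settings. Topolectrical circuits [1] are well suited to this task, because their admittance matrices reproduce tight-binding Hamiltonians term by term. Anderson localization [2] is a demanding target: it arises from interference among many paths, and two distant sites with nearly equal energies can share a state.

Jia et al. [3] recently built a circuit with independently tunable on-site and hopping terms. They trained a diffusion model to generate disorder that localizes a state at a requested site, and used that position to carry information. The model addresses one state on one lattice, does not set its energy, and fails in roughly 6% of cases. Other inverse designs prescribe the profile of a single eigenstate [4–6], and Ref. [6] names several simultaneous states as the next step. Berkane and Ashhab [7] maximize the localization of all sites numerically on small square lattices.

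Rigorous control of a whole spectrum is known in two settings. Classical criteria for the additive inverse eigenvalue problem [8,9] separate all eigenvalues by a multiple of the hopping, so the potential range grows with the number of sites. On cubic lattices, the inverse KAM method of Craig and Pöschel [10,11], extended by Shi [12], gives prescribed eigenvalues and uniformly localized states within a size-independent range. Chulaevsky [13] also obtains one localized state per site there. The KAM method needs energy differences that decrease subexponentially with distance. By the pigeonhole principle, no bounded list of energies has this property on an infinite regular tree or on a hyperbolic lattice, a geometry that circuits already realize [14].

Here we remove the restriction on geometry, determine the necessary potential range up to a logarithm of the degree, and give an algorithm. We then apply the same method at the parameters of Ref. [3].

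## Results

Let $\Lambda$ be a connected graph with $n\ge2$ sites, degrees at most $d$ (with $d\ge2$), and distance $|x-y|$. The circuit implements

$$H=T+\operatorname{diag}(V),\tag{1}$$

where $T$ is Hermitian, vanishes off the edges, and obeys $|T_{xy}|\le1$. Only $V$ is programmed. We say that $V$ has disorder strength $S$ if all $|V_x|\le S/2$. Eigenvectors are normalized, and $|\psi(x)|^2$ is the *weight* of $\psi$ at $x$.

## Complete control of localization on an arbitrary graph

**Theorem 1.** Put $\kappa=d\ln(30d)$, let $0<\varepsilon\le1/(50\kappa)$, and set $W=440\kappa/\sqrt\varepsilon$. Assign to each site any closed interval $I_x$ of length $W$. There are energies $E_x\in I_x$ with the following property. For every $T$, some potential $V$ gives an orthonormal eigenbasis $H\psi_x=E_x\psi_x$ with

$$|\psi_x(x)|^2\ge1-\varepsilon,\qquad \sum_{y\ne x}\frac{|\psi_x(y)|}{\varepsilon^{|x-y|/2}}\le1,\qquad |V_x-E_x|\le\sqrt\varepsilon\tag{2}$$

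at every site. Moreover:

(a) The potentials with these properties fill a volume of at least $(W/2)^n$.

(b) For fixed $d$, a randomized algorithm finds such energies in expected polynomial time with probability at least $3/4$. The potential then follows to precision $p$ from $O(n^2+\log(1/p))$ spectrum computations.

(c) Equation (2) can also be achieved on infinite graphs, with a complete eigenbasis, if the windows lie in a bounded set.

Running times refer to real arithmetic. The output can be checked by diagonalization, so a failed run is simply repeated.

An excitation placed on any site keeps a return amplitude of at least $1-2\varepsilon$ for all time. Centering the windows on a given potential shows that every disorder sample lies within $W/2+\sqrt\varepsilon$ of a completely localized one, however strong the disorder. Part (a) quantifies the many-to-one "hash" property of Ref. [3]: compared with free sampling from the windows, complete control costs at most one bit of entropy per site.

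The proof in Methods rests on an identity that expresses each eigenvector as a sum over self-avoiding paths. Its denominators are differences of the prescribed energies, and each resonance enters a term at most once. This closes the estimates in one step, without a KAM iteration.

## Limits of programmable localization

The range in Theorem 1 cannot be reduced by much.

**Proposition.** Let $V$ have strength $S$, let an eigenvector have weight at least $1-\varepsilon$ at $x$, and let $|T_{xy}|=1$. Then $\varepsilon\ge1/[(S+d)^2+d]$. If $\varepsilon\le1/(8d)$, then also $|V_x-V_y|\ge1/(2\sqrt\varepsilon)$.

*Proof.* Apply Cauchy–Schwarz to the eigenvalue equation at $y$ and at $x$:

$$1-\varepsilon\le[(E-V_y)^2+d-1]\,\varepsilon,\qquad (E-V_x)^2(1-\varepsilon)\le d\varepsilon .$$

The first inequality and $|E-V_y|\le S+d$ give the first claim. For $\varepsilon\le1/(8d)$ they give $|V_x-V_y|\ge\sqrt{7/(8\varepsilon)}-1/\sqrt7\ge1/(2\sqrt\varepsilon)$. ∎

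On the complete graph with $d+1$ sites, complete control therefore needs $S\ge d/(2\sqrt\varepsilon)$. Theorem 1 with equal windows achieves $S=W+2\sqrt\varepsilon$, which is optimal up to $O(\ln d)$ throughout its range of $\varepsilon$. At fixed $d$, the leakage $\varepsilon=O(S^{-2})$ has the best possible order on every graph with unit hoppings.

Random disorder is far weaker. The graph contains at least $n/(4d)$ disjoint edges. For unit hoppings, $\varepsilon\le1/(8d)$ and independent uniform potentials, the Proposition shows that all sites host such states with probability at most $\exp[-n/(8dS\sqrt\varepsilon)]$. Random sampling thus needs $S$ to grow in proportion to $n$.

## Many localized states at the strength of the existing circuit

The constants in Theorem 1 are large: $d=3$ requires $W\gtrsim1.5\times10^5$. The experiments of Ref. [3] use $S=10$, which we treat separately by programming a subset of the sites.

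Let $\Lambda$ be a finite connected piece of the honeycomb lattice with unit hoppings, with distances measured in the infinite lattice. Choose a set $X$ of target sites and a number $v\in[-5,-3]$. Fix arbitrary potentials in $[-5,v]$ on the other sites. Energies $E_x\in[v+8,5]$, $x\in X$, are *realized with weight* $w$ if some choice of $V_x\in[-5,5]$ on $X$ makes each $E_x$ an eigenvalue with $|\psi_x(x)|^2\ge w$.

**Theorem 2.**

(i) For a single target, every energy is realized with weight $25/28$.

(ii) For targets at least 4 apart, any energies at least $1/7$ apart are realized with weight $0.8$.

(iii) For targets at least 6 apart, any energies at least $1/50$ apart are realized with weight $0.87$.

(iv) For any number of targets at least 20 apart, assign arbitrary windows of length $1/10$ in $[v+8,5]$. Some energies in these windows are realized with weight $0.89$, and $|\psi_x(y)|\le(2/3)^{|x-y|}$ for all $y$.

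In (i)–(iii), the deterministic iteration (3) below computes the potential.

Part (i) places a state at any site with certainty and also sets its energy. On the board of Ref. [3], one sublattice consists of the nonnegative triples $(i,j,k)$ with $i+j+k=9$, at mutual distance $|\Delta i|+|\Delta j|+|\Delta k|$. The 15 sites with $i,j$ even satisfy (ii). The 10 sites with $i,j$ divisible by 3 satisfy (iii). On large lattices, (iv) programs one site in every 200. Unlike the samples of Ref. [3], these designs keep the background in the lower part of the range, so the programmed states lie above its band.

## Parallel information encoding

One position among 100 carries $6.6$ bits. With $v=-5$, Theorem 2(ii) allows all $15!$ assignments of 15 levels to 15 sites, or more than 40 bits. Part (iii) allows any ten distinct choices among 101 levels, or more than 65 bits. With $Q$ disjoint windows, Theorem 1 encodes $n\log_2Q$ bits.

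The readout tolerance is independent of $n$. Suppose the realized Hamiltonian differs from $H$ by at most $\nu$ in norm, and let $P$ project onto its spectrum outside $[E_x-10\nu,E_x+10\nu]$. Then $\|P\psi_x\|\le1/10$, so a weight of at least $0.8$ gives

$$\|P\delta_x\|^2\le(0.1+\sqrt{0.2})^2<1/2 .$$

The median of the local density of states at $x$ therefore identifies the symbol whenever the levels, or windows, are more than $20\nu$ apart. The bit counts above presuppose this resolution.

This encoding is not a cipher, since $V_x$ reveals $E_x$ approximately. Secret messages must be enciphered beforehand.

## Discussion and Conclusions

Position control extends from one state to an entire eigenbasis, on every bounded-degree graph and within a nearly optimal potential range. In particular, the Bethe lattice admits a bounded potential with a uniformly localized eigenbasis. We know of no earlier example.

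Three limitations remain. The condition on $\varepsilon$ forces $W\gtrsim(d\ln d)^{3/2}$, and we do not know whether a range nearly linear in $d$ suffices at constant leakage. Complete control at $S=10$ is not established. Finally, hardware errors larger than the smallest level spacing can mix exact eigenvectors, although the readout above survives.

## Methods

### Continuation from zero hopping

Split $\Lambda$ into targets $X$ and a possibly empty background $B$, on which $V$ is fixed. Put $H_t=tT+\operatorname{diag}(V)$ for $0\le t\le1$. Fix $g>0$ and distinct energies $E_x$, $x\in X$. If $B\neq\emptyset$, assume $E_x\ge\max_BV+d+g$.

A *solution at* $t$ is a choice of $V$ on $X$ for which every $E_x$ is an eigenvalue of $H_t$. By interlacing, these are the $|X|$ largest eigenvalues, they are simple, and all others lie at least $g$ below them. Let $\Delta$ be the minimum of $g$ and the gaps between the $E_x$. Write $\lambda_x(t,V)$ for the eigenvalue with the same rank as $E_x$. We use the classical fixed-point map [8,9]

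$$V_x\leftarrow V_x+E_x-\lambda_x(t,V),\qquad x\in X.\tag{3}$$

**Lemma 1.** Let $\mathcal C$ be a finite set of non-strict bounds on the numbers $|\psi_x(y)|$. Suppose that $\mathcal C$ includes $|\psi_x(x)|^2\ge3/4$ for all $x\in X$ and holds for $\psi_x=\delta_x$. Suppose also that every solution satisfying $\mathcal C$ satisfies it strictly. Then a solution satisfying $\mathcal C$ exists at $t=1$. To compute it, start from $V_x=E_x$ at $t=0$, and raise $t$ by $\Delta/(200d)$ before each application of (3), stopping the increase at $t=1$. Convergence is then geometric.

*Proof.* Let $V^*$ be a solution at $t$ satisfying $\mathcal C$, and put $\rho=\Delta/20$. Consider $\|V-V^*\|_\infty\le\rho/2$ and $|t'-t|\le\rho/(10d)$. The Hamiltonian changes by at most $\rho$ in norm. Each target eigenvalue therefore stays simple, and its eigenvector turns by an angle with sine at most $\rho/(\Delta-\rho)=1/19$. Its weight stays above $\cos^2(30^\circ+3.1^\circ)>0.7$.

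Since $\partial\lambda_x/\partial V_y=|\psi_x(y)|^2$, the map (3) has Lipschitz constant at most $2(1-0.7)=0.6$ in the maximum norm on this ball. It moves $V^*$ by at most $\rho/10$. Hence it maps the ball into itself and has a fixed point within $\rho/4$ of $V^*$.

This fixed point is a solution and depends continuously on $t'$. It cannot leave $\mathcal C$, because it never reaches equality in $\mathcal C$. Repeating the step reaches $t=1$. An iterate within $\rho/2$ of $V^*$ is mapped to within $0.6\cdot3\rho/4<\rho/2$ of the new solution, so the iteration tracks the solutions. ∎

### Path identity for eigenvectors

Let $H_B$ be the restriction of $H_t$ to $B$. Eliminating $B$ gives the effective hopping

$$\Sigma(\zeta)=tT_{XX}+t^2T_{XB}(\zeta-H_B)^{-1}T_{BX}.$$

A *path* $\gamma=(\gamma_0,\dots,\gamma_\ell)$ is a sequence of distinct sites of $X$ with $\ell\ge1$. Write $\Sigma^\gamma=\prod_i\Sigma_{\gamma_{i-1}\gamma_i}$. For a solution, label the remaining eigenpairs $(E_k,\psi_k)$ arbitrarily by $k\in B$, and set $U_{zk}=\psi_k(z)$.

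**Lemma 2.** For distinct $x,y\in X$,

$$\psi_x(x)\overline{\psi_x(y)}=\sum_{\gamma:x\to y}\Sigma^\gamma(E_x)\sum_{\substack{J\ni x\\|J|=\ell+1}}|\det U[\gamma,J]|^2\prod_{k\in J\setminus x}\frac1{E_x-E_k}.\tag{4}$$

*Proof.* On $X$, the resolvent $G=(\zeta-H_t)^{-1}$ is the inverse of $R=\zeta-V_X-\Sigma(\zeta)$. Group the terms of a cofactor of $R$ by the path joining $x$ to $y$. This gives the standard expansion [15]

$$G_{xy}=\sum_{\gamma:x\to y}\Sigma^\gamma\,\frac{\det R[X\setminus\gamma]}{\det R}=\sum_{\gamma:x\to y}\Sigma^\gamma\det G[\gamma],\tag{5}$$

where the second equality is Jacobi's identity for principal minors. By Cauchy–Binet,

$$\det G[\gamma]=\sum_{|J|=\ell+1}|\det U[\gamma,J]|^2\prod_{k\in J}(\zeta-E_k)^{-1}.$$

Since $\Sigma$ is analytic at $E_x$, taking the residue there gives (4). ∎

### A nonresonance criterion

Assume the following for all $t\in[0,1]$, all $k\in X$ and all distinct $x,y\in X$:

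- $|\Sigma_{xy}(E_k)|\le\tau_{xy}$, with $\tau$ symmetric.
- $\|(E_k-H_B)^{-1}T_{BX}\|^2\le b\le3/25$, with $b=0$ if $B$ is empty.
- $\theta^{2|x-y|}\le1/8$, for a fixed $\theta\in(0,1)$.

Define

$$u_{xk}=\max\Big(1,\frac g{|E_x-E_k|}\Big),\qquad \pi_k(\gamma)=\sum_{z\in\gamma}\theta^{2|k-z|}.$$

A *diagram* $D=(\gamma,L)$ consists of a path $\gamma$ and a set $L\subset X\setminus\gamma$. Its root is $x=\gamma_0$, its sites are $\gamma\cup L$, and its value is

$$w_D=\prod_{i=1}^{\ell}\frac{\tau_{\gamma_{i-1}\gamma_i}\,u_{x\gamma_i}}{g\,\theta^{|\gamma_{i-1}-\gamma_i|}}\ \prod_{k\in L}\pi_k(\gamma)\,u_{xk}.$$

Call distinct energies *admissible* if, for each root, the values of its diagrams sum to at most $3/4$.

**Lemma 3.** Admissible energies have a solution at $t=1$, computed by Lemma 1, with

$$\sum_{y\in X\setminus x}\frac{|\psi_x(y)|}{\theta^{|x-y|}}\le\frac{\sqrt3}2,\qquad |\psi_x(x)|^2\ge\frac1{1+b}-\frac34\max_{y\in X\setminus x}\theta^{2|x-y|}.\tag{6}$$

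*Proof.* Let $\mathcal C$ consist of $|\psi_x(x)|^2\ge3/4$ and $|\psi_x(y)|\le\theta^{|x-y|}$ for distinct $x,y\in X$. Consider a solution satisfying $\mathcal C$, and fix $x$ and a path $\gamma$ starting at $x$.

Put $c_k=u_{xk}$ for $k\in X\setminus x$ and $c_k=1$ otherwise, and let $C=\operatorname{diag}(c_k)$. Then $|E_x-E_k|^{-1}\le c_k/g$ for all $k\ne x$. Let $U_\gamma$ consist of the rows of $U$ on $\gamma$, so that $U_\gamma U_\gamma^\dagger=1$. By Cauchy–Binet, the inner sum in (4) has modulus at most $g^{-\ell}\det(U_\gamma CU_\gamma^\dagger)$. Sylvester's identity and Hadamard's inequality give

$$\det(U_\gamma CU_\gamma^\dagger)=\det\!\big[1+(C-1)^{1/2}U_\gamma^\dagger U_\gamma(C-1)^{1/2}\big]\le\prod_k[1+(c_k-1)p_k],$$

where $p_k=\sum_{z\in\gamma}|\psi_k(z)|^2\le1$.

For $k\in\gamma\setminus x$, the factor is at most $u_{xk}$. For $k\in X\setminus\gamma$, the bounds $\mathcal C$ make it at most $1+\pi_k(\gamma)u_{xk}$. All other factors equal one. Expanding the product over $X\setminus\gamma$ produces the sets $L$. The triangle inequality and admissibility now give

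$$|\psi_x(x)|\sum_{y\in X\setminus x}|\psi_x(y)|\,\theta^{-|x-y|}\le\sum_{D\text{ rooted at }x}w_D\le\frac34 .$$

This proves the first bound in (6).

On $B$, we have $\psi_x|_B=t(E_x-H_B)^{-1}T_{BX}\psi_x|_X$. The total weight on $X$ is therefore at least $1/(1+b)$, which gives the second bound. Because $25/28-3/32>3/4$, all bounds in $\mathcal C$ hold strictly, and Lemma 1 applies. ∎

### Selection of admissible energies

We use the partial resampling method of Harris and Srinivasan [16]. The analysis follows Refs. [17–19], and we include the version needed for continuous variables.

Draw each $E_x$ independently and uniformly from a window of length $2g$, and write $\mathbb E$ for this average. Give each diagram a function $Y_D\ge0$ of the energies on its sites. Then repeat the following step while possible. Take the first root whose $Y_D$ sum to at least one, choose one of its diagrams with probability proportional to $Y_D$, and redraw the energies on that diagram.

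**Lemma 4.** Put $\mu_D=2^{|D|}\mathbb EY_D$, where $|D|$ is the number of sites of $D$. Suppose $\sum_{D\ni z}\mu_D\le1$ for every site $z$. Then the expected number of steps is at most $n$. Any function $f\ge0$ of the energies on a set $A$ has mean at most $2^{|A|}\mathbb Ef$ at the output.

*Proof.* Draw in advance a list of independent values for each site, to be used in turn. Partially order the steps of a run by letting each step precede all later steps that share a site with it, and taking the transitive closure. Let $h$ be a finite collection of diagrams ordered in this way. Say that $h$ *occurs* if it forms a downward closed set of steps. In that case $h$ determines the list entries on which each member $D$ is evaluated. Call the resulting value $y_D$. Different members use different entries.

Fix the lists and follow the run. Suppose the current root lies in an unexecuted member of $h$. Then $h$ can occur only if the earliest such member $D$ has no unexecuted predecessor and is chosen now. This has probability at most $y_D$. Every member must be executed at a step of this kind. Hence $h$ occurs with conditional probability at most $\prod_{D\in h}y_D$, whose mean is $\prod_{D\in h}\mathbb EY_D$.

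The *history* of $A$ at a given time consists of the earlier steps meeting $A$, together with their predecessors. Sort it into layers by the length of the longest chain leading to $A$. Each layer consists of disjoint diagrams that meet the previous layer, or $A$ for the first layer. The layers determine the order.

We claim that $\prod_{D\in h}\mathbb EY_D$, summed over all possible histories of $A$, is at most $2^{|A|}$. Use induction on the maximum number of layers, and let $F$ run over the possible first layers. The sum is at most

$$\sum_F\prod_{D\in F}\mu_D\le\prod_{z\in A}\Big(1+\sum_{D\ni z}\mu_D\Big)\le2^{|A|}.$$

Successive uses of a diagram $D$ have different histories, so $D$ is used at most $\mu_D$ times on average. Also $\sum_D\mu_D\le n$. Finally, the output on $A$ consists of entries determined by its final history and not evaluated by that history. This gives the bound on $f$. ∎

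We apply Lemma 4 to fractional moments, as is usual in localization theory [20]. Fix $0<s<1$, put $m=1/(1-s)$, and define

$$\alpha=m\max_x\sum_{y\in X\setminus x}\Big(\frac{\tau_{xy}}{g\theta^{|x-y|}}\Big)^s,\qquad \beta=m\max_x\sum_{y\in X\setminus x}\theta^{2s|x-y|}.$$

**Lemma 5.** If $\alpha\le1/40$ and $\beta\le1/8$, Lemma 4 applies with $Y_D=2w_D^s$, and its output is almost surely admissible.

*Proof.* Given $E_x$, the $u_{xk}$ are independent, and each exceeds $a\ge1$ with probability at most $1/a$. Their $s$-th moments are therefore at most $m$. Thus

$$\mu_D\le4\prod_{i=1}^\ell2m\Big(\frac{\tau_{\gamma_{i-1}\gamma_i}}{g\theta^{|\gamma_{i-1}-\gamma_i|}}\Big)^s\prod_{k\in L}2m\,\pi_k(\gamma)^s .$$

Since $\pi_k(\gamma)^s\le\sum_{z\in\gamma}\theta^{2s|k-z|}$, the last product summed over $L$ is at most $e^{2\beta(\ell+1)}$. The first product, summed over paths of length $\ell$ through a given site $z$, is at most $(\ell+1)(2\alpha)^\ell$.

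A diagram with $z\in L$ carries a factor of at most $2m\sum_{z'\in\gamma}\theta^{2s|z-z'|}$. Summing over $z'$ shows that these diagrams contribute at most $2\beta$ times the bound for $z\in\gamma$. With $q=e^{1/4}/20$,

$$\sum_{D\ni z}\mu_D\le5e^{1/4}\sum_{\ell\ge1}(\ell+1)q^\ell<0.92 .$$

At termination, $\sum w_D^s<1/2$ for each root, and so $\sum w_D<1/2$. The energies are almost surely distinct. ∎

### Proof of Theorem 1

Take $X=\Lambda$, $g=W/2$, $\theta=\sqrt\varepsilon$ and $m=2\ln(30d)$. Let $\tau_{xy}$ be one on edges and zero otherwise. Then

$$g\theta=110md\ge e\cdot40md,\qquad \theta^{-2}\ge25md\ge e\cdot9md .$$

Since $e^{m-1}=900d^2/e\ge40md$, we have $(ea)^s\ge a$ for $1\le a\le40md$. It follows that

$$\alpha\le md\,(g\theta)^{-s}\le\frac1{40},\qquad \beta\le m\sum_{r\ge1}(d\theta^{2s})^r\le\frac m{9m-1}\le\frac18 .$$

Lemma 5 gives admissible energies that do not depend on $T$. Lemma 3 then gives the first two bounds in (2). The third follows from (6) and the eigenvalue equation at $x$.

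*Part (a).* Apply Lemma 4 to the indicator of admissibility. The admissible lists have volume at least $(W/2)^n$. Consider the open set of potentials with simple spectrum in which each site hosts a state of weight above $1/2$. There the map $V\mapsto(E_x)$ is smooth. Its Jacobian $|\psi_x(y)|^2$ is doubly stochastic, so the determinant has modulus at most one. The map cannot increase volume, which proves (a).

*Part (b).* Resample only diagrams with $\ell\le\ell_0=\lceil\log_2n\rceil$. For fixed $d$, there are polynomially many such paths along edges. The sum over $L$ factorizes for each path, so $L$ can be sampled site by site. Each step therefore takes polynomial time.

By Lemma 4, the omitted diagrams have an expected total $\sum w_D^s$ at the output of at most

$$2ne^{1/4}\sum_{\ell>\ell_0}q^\ell<\frac1{32}.$$

This total exceeds $1/4$ with probability at most $1/8$. If it does not, the output is admissible. Lemma 4 also shows that some two energies lie within $W/(32n^2)$ with probability at most $\binom n2\cdot4\cdot2/(32n^2)\le1/8$. So with probability at least $3/4$ the list is admissible and $\Delta\ge W/(32n^2)$. Lemma 1 then reaches $t=1$ in $O(n^2)$ steps.

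*Part (c).* Exhaust the graph by finite connected subgraphs. Pass to a subsequence on which all $V_x$, $E_x$ and $\psi_x(y)$ converge. Distances in a subgraph are at least those in the full graph, so the tails in (2) are uniform. The limits are therefore orthonormal eigenvectors satisfying (2). Moreover,

$$\sum_{k:|k-z|>r}|\psi_k(z)|^2\le\sum_{j>r}(d\varepsilon)^j\longrightarrow0\quad(r\to\infty)$$

uniformly. The identity $\sum_k|\psi_k(z)|^2=1$ thus survives the limit, and the basis is complete. ∎

### Proof of Theorem 2

*Background estimates.* Let $E\ge v+8$. The resolvent of $H_t$ restricted to any subset of $B$ has norm at most $1/5$ at $E$. Each background site has at most one target neighbor, so $\|T_{BX}\|^2\le3$, and we may take $b=3/25$.

Apply the expansion (5) to $H_B$. This writes $\Sigma_{xy}(E)$ as a sum over self-avoiding lattice paths from $x$ to $y$ through $B$. The ratio of determinants telescopes into one diagonal resolvent entry per interior site, evaluated with the earlier sites of the path deleted. Such a site has at most two remaining neighbors, so its entry is at most $1/(8-2/5)=5/38$.

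At most $3\cdot2^{\ell-2}$ of these paths of length $\ell$ start at $x$, because the last step is forced. Hence

$$\sum_{y\in X:\,|x-y|\ge r}|\Sigma_{xy}(E)|\le\eta_r:=\frac{57}{28}\Big(\frac5{19}\Big)^{r-1}.\tag{7}$$

In particular, $\eta_4<0.0372$, $\eta_6<0.0026$ and $\eta_r\le8(5/19)^r$.

*Parts (i)–(iii).* Take $g=5$, and let $\mathcal C$ consist only of $|\psi_x(x)|^2\ge3/4$. Let $O$ be the off-diagonal part of $\Sigma$. By (7), its absolute row sums and its norm are at most $\eta$, where $\eta=0,\eta_4,\eta_6$ in the three cases. Put $f_y(E)=E-V_y-\Sigma_{yy}(E)$, so that $f_y'\ge1$. The eigenvalue equation on $X$ reads

$$f_y(E_x)\psi_x(y)=\big(O(E_x)\psi_x\big)(y).$$

Setting $y=x$ and using $\mathcal C$ gives $|f_x(E_x)|\le\eta/\sqrt3$ for every target. If the energies are at least $\delta$ apart, it follows that $|f_y(E_x)|\ge\delta-\eta/\sqrt3$ for $y\ne x$. Therefore

$$|\psi_x(x)|^2\ge\frac{25}{28}\Big[1-\frac{\eta^2}{(\delta-\eta/\sqrt3)^2}\Big].$$

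This equals $25/28$ in (i), exceeds $0.8$ in (ii), and exceeds $0.87$ in (iii). Lemma 1 applies in each case.

*Part (iv).* Take $g=1/20$, $\theta=2/3$, $s=3/4$ and $\tau_{xy}=8(5/19)^{|x-y|}$. The honeycomb lattice has $3r$ sites at distance $r$ from a given site. Since $160^{3/4}<45$ and $(15/38)^{3/4}<1/2$,

$$\alpha\le540\sum_{r\ge20}r\,2^{-r}<0.022,\qquad \beta\le12\sum_{r\ge20}r\,(0.6)^r<0.03 .$$

Lemmas 5 and 3 give a solution with weight at least $25/28-(2/3)^{40}>0.89$ and the stated decay on $X$.

To extend the decay to $B$, put $\phi(z)=|\psi_x(z)|(3/2)^{|x-z|}$. At a background site, the eigenvalue equation gives $\phi(z)\le\frac38\cdot\frac32\max\phi$. The maximum of $\phi$ is therefore attained on $X$, where it is at most one.

*Potential range.* In all four cases, at $t=1$ we have $1/13\le\Sigma_{xx}(E_x)\le3/5$ and $|f_x(E_x)|\le\eta_4/\sqrt3<1/13$. Thus $E_x-1<V_x<E_x$, and $V_x\in[-5,5]$. ∎
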